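# Optimal bounds on the structure of $X_b$ from line shape analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule relating the unnormalized $B^\ast\bar B$ line shape in a finite energy window to the probability $Z$ of the compact component through which $X_b$ is produced. If the effective vertex does not grow across the window, the sum rule bounds $Z$ from above. The bound needs no phase shift and no weak-binding expansion, and it allows any number of coupled channels. For the line shapes of the zero-range effective field theory it is the best possible bound, and for a wide window the fitted $Z$ is exactly the largest value compatible with the line shape. We also obtain lower bounds and include a finite width.

---

Since the observation of $X(3872)$ [1], much effort has gone into separating the compact and molecular parts of near-threshold states. For its bottom partner $X_b$ even the mass is disputed. Ref. [2] suggested that $X_b$ is the state known as $\chi_{b1}(3P)$, now measured at $10513.4$ MeV [3], about 90 MeV below the $B^\ast\bar B$ threshold. One recent Born–Oppenheimer calculation supports this assignment [4], while another finds a shallow $X_b$ [5]. A test of the structure should therefore not presuppose weak binding.

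Ma and Chen [6] proposed to extract the binding energy $B$ and the compact probability $Z$ from the $B^\ast\bar B$ line shape. They used the zero-range effective field theory (EFT) of Ref. [7], which is built on Weinberg's relation [8]. Other line shape analyses add contact interactions or Castillejo–Dalitz–Dyson (CDD) zeros [9], but they still fit a chosen function, and it has been argued that this choice can predetermine the answer [10]. Range corrections have been studied with the scattering length and effective range as input [11].

The closest earlier result is that of Li, Guo, Pang and Wu [12]. For one channel with a separable amplitude and no CDD zero, they found
$$Z\le\exp\Big[\frac1\pi\int_0^\Lambda\frac{\delta(E)\,dE}{E+B}\Big],\qquad \delta(0)=0 .$$
This requires the phase shift $\delta$, which has not been measured for $B^\ast\bar B$. The spectral density method [13] requires an absolute normalization instead. The Fäldt–Wilkin theorem [14] relates the continuum to the bound state through an analytic continuation to the pole.

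In the present work we bound $Z$ using only $B$ and the shape of the event distribution in a finite interval, without parametrizing the amplitude. To our knowledge no such bound has been given before. The idea of integrating the logarithm of a ratio of spectral densities comes from the step-by-step sum rules for Jacobi matrices [15]. Here the spectrum outside the interval is unknown, and the essential step is to find a weight for which its whole contribution has one sign.

We first set up the formalism. Energies are measured from threshold, $\mu$ is the reduced mass, $k=\sqrt{2\mu E}$ and $\gamma=\sqrt{2\mu B}$. As in the main scenario of Ref. [6], production feeds one normalized compact state $|\mathcal B\rangle$, and $Z=|\langle\mathcal B|X_b\rangle|^2>0$. We take $X_b$ to be stable for now. For any Hamiltonian $H$,
$$G(z)=\langle\mathcal B|(z-H)^{-1}|\mathcal B\rangle=\int\frac{d\rho(t)}{z-t},\qquad \int d\rho=1,\qquad \rho(\{-B\})=Z, \tag{1}$$
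with a positive measure $\rho$. Conversely, every such $\rho$ comes from a Hamiltonian, namely multiplication by $t$ on $L^2(\rho)$.

Let $Q=1-|\mathcal B\rangle\langle\mathcal B|$. The Feshbach projection [16] gives
$$D(z)\equiv\frac1{G(z)}=z+B_0-\int\frac{d\sigma(t)}{z-t}, \tag{2}$$
where $-B_0$ is the bare mass and $\sigma$ is the spectral measure of $QHQ$ in the vector $QH|\mathcal B\rangle$. A point-like vertex needs one subtraction. The operator $QHQ$ is arbitrary. It may contain meson exchange, other channels and other bare states, and its bound states produce CDD zeros.

Let $|\phi_E^-\rangle$ be the outgoing $S$-wave $B^\ast\bar B$ state of $QHQ$. The production amplitude is a constant times $\langle\phi_E^-|H|\mathcal B\rangle\,G(E+i0)$, so the line shape is
$$W(E)=\mathcal N\,\frac{\sqrt E\,v(E)}{|D(E+i0)|^2},\qquad v(E)=|\langle\phi_E^-|H|\mathcal B\rangle|^2, \tag{3}$$
with unknown $\mathcal N$. We call $v$ the effective vertex. In Ref. [6] it is constant at all energies.

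We can now state the main result. Choose a window $0<E<\Lambda$ and define
$$L(E)=\frac{(E+B)^2\,W(E)}{\sqrt E},\qquad d\omega=\frac{dE}{\pi\sqrt{E(\Lambda-E)}},\qquad d\nu=\frac{E_\ast-E}{E+B}\,d\omega, \tag{4}$$
where $E_\ast=\sqrt{B(B+\Lambda)}-B$ lies inside the window. We assume that $\ln L$ is integrable with $d\omega$, as it is when $L$ is continuous and positive. *If $v$ is non-increasing in the window, then*
$$\boxed{\;Z\le Z_+\equiv\exp\Big[\frac12\int_0^\Lambda\ln L(E)\,d\nu(E)\Big].\;} \tag{5}$$
Nothing is assumed outside the window or about the other channels.

To prove this, set $h(z)=D(z)/(z+B)$. By Eq. (1) and dominated convergence, $h(-B+iy)$ tends to $1/Z$ as $y\to0$ and to $1$ as $y\to\infty$. Also, $D$ maps the upper half plane into itself. Every analytic function with this property has the representation [17]
$$\ln D(z)=C+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad 0\le\xi\le1,\quad C\ \text{real}.$$
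For the function $z+B$ the density is $\xi_0=1$ below $-B$ and $\xi_0=0$ above. Hence $\xi-\xi_0=\mathrm{sgn}(t+B)\,\eta(t)$ with $0\le\eta\le1$, and
$$\ln\left|\frac{h(-B+iy)}{h(-B+iY)}\right|=\int\eta(t)\left[\frac{|t+B|}{(t+B)^2+y^2}-\frac{|t+B|}{(t+B)^2+Y^2}\right]dt .$$
Letting $y\to0$ and $Y\to\infty$, monotone convergence gives the first of the relations
$$\ln\frac1Z=\int\frac{\eta(t)\,dt}{|t+B|},\qquad \ln h(z)=\int\frac{\mathrm{sgn}(t+B)\,\eta(t)}{t-z}\,dt . \tag{6}$$
The second follows because the first integral is finite and $h\to1$. In the model of Ref. [12], $\pi\eta=-\delta$, and the first relation is the formula found there.

We now eliminate $\eta$ inside the window in favor of $|h|$. The measure $\omega$ has unit mass, and
$$m(t)\equiv\mathrm P\!\!\int\frac{d\omega(E)}{t-E}=\begin{cases}0,&0<t<\Lambda,\\ \mathrm{sgn}(t)/\sqrt{t(t-\Lambda)},&t\notin[0,\Lambda].\end{cases} \tag{7}$$
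At $t=-B$ this gives $\int(E_\ast+B)(E+B)^{-1}d\omega=1$. Thus $\nu$ is the difference of two probability measures, and $\int d\nu=0$. Integrating the identity
$$\frac{(t+B)(E_\ast-E)}{(E+B)(t-E)}=\frac{E_\ast+B}{E+B}+\frac{E_\ast-t}{t-E}$$
with $d\omega$, we find
$$(t+B)\,\mathrm P\!\!\int\frac{d\nu(E)}{t-E}=1-(t-E_\ast)\,m(t). \tag{8}$$
The product $(t-E_\ast)m(t)$ vanishes in the window and is positive on both sides of it.

Take the real part of $\ln h(E+i0)$ in Eq. (6), integrate with $d\nu$, and use Eq. (8). The result is
$$\int\ln|h|\,d\nu=\ln\frac1Z-\Delta,\qquad \Delta=\int_{t\notin[0,\Lambda]}\frac{\eta(t)\,|t-E_\ast|\,dt}{|t+B|\sqrt{t(t-\Lambda)}}\ \ge0 . \tag{9}$$
The exchange of integrations is legitimate. The density of $\nu$ lies in $L^p$ for $1<p<2$, and $\eta$ is bounded. On a bounded neighborhood of the window we may therefore use the antisymmetry of the Hilbert transform between $L^p$ and its dual [18]. Fubini's theorem covers the rest.

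Since $L=\mathcal N v/|h|^2$ and $\int d\nu=0$, Eq. (9) becomes the exact sum rule
$$\ln Z=\ln Z_+-\frac12\int\ln v\,d\nu-\Delta . \tag{10}$$
For non-increasing $v$, both $\ln[v(E)/v(E_\ast)]$ and $d\nu$ have the sign of $E_\ast-E$. Therefore $\int\ln v\,d\nu\ge0$, which proves Eq. (5).

The bound is stable. Since $\int|d\nu|\le2$, an error of at most $\epsilon$ in $\ln W$ changes $\ln Z_+$ by at most $\epsilon$. To evaluate it, put
$$E=\Lambda\sin^2\frac\theta2,\qquad q_a=\frac{\sqrt{a+\Lambda}-\sqrt a}{\sqrt{a+\Lambda}+\sqrt a},\qquad q=q_B .$$
Then $E+a=\Lambda|1-q_ae^{i\theta}|^2/(4q_a)$ and $d\nu=\frac2\pi\sum_{n\ge1}q^n\cos n\theta\,d\theta$, so that
$$\int\ln(E+a)\,d\nu=2\ln(1-qq_a),\qquad\int E\,d\nu=-\frac{q\Lambda}2 . \tag{11}$$
Eq. (10) also covers a vertex that grows, or a production factor that depends on energy and is absorbed into $v$. If $v(E)e^{-E/\Omega}$ is non-increasing for some scale $\Omega$, then $Z\le Z_+e^{q\Lambda/(4\Omega)}$.

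Next we compare with the EFT and show that the bound is optimal. Denote the EFT parameter by $Z_0\in(0,1)$, to distinguish it from the true $Z$. The inverse propagator and line shape of Ref. [6] are
$$D_0=\frac{(\gamma+ik)(\beta-ik)}{2\mu},\qquad W_0\propto\frac{\sqrt E}{(E+B)(E+B_2)},\qquad\beta=\frac{2-Z_0}{Z_0}\gamma,\quad B_2=\frac{\beta^2}{2\mu}. \tag{12}$$
If the data follow $W_0$ in the window, then $L\propto(E+B)/(E+B_2)$. With $q_2=q_{B_2}$, Eqs. (5) and (11) give
$$Z\le Z_+=\frac{1-q^2}{1-qq_2}\ \xrightarrow{\ \Lambda\to\infty\ }\ \frac{2\gamma}{\gamma+\beta}=Z_0 . \tag{13}$$

No smaller bound follows from our assumptions, for any $B$, $Z_0$ and $\Lambda$. To see this, take $\Lambda'>\Lambda$, and let $q'$ and $q_2'$ be evaluated with $\Lambda'$. The function
$$\zeta(z)=\frac2{\pi\Lambda'}\int_0^{\Lambda'}\frac{\sqrt{t(\Lambda'-t)}}{t-z}\,dt$$
obeys $z+B=\Lambda'(\zeta-q')(1-q'\zeta)/(4q'\zeta)$, with $\zeta(-B)=q'$ and $|\zeta|=1$ on the cut. Choose
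$$D=z+B+\frac{\Lambda'(q'-q_2')}{4q'}(\zeta-q'),\qquad\text{so that}\qquad h=\frac{1-q_2'\zeta}{1-q'\zeta}. \tag{14}$$
Since $q'>q_2'$, this has the form of Eq. (2) with a positive density proportional to $\sqrt{E(\Lambda'-E)}$. Assign a small part $\varepsilon\sqrt E$ of the density on $[0,\Lambda]$ to the observed channel, and the remainder to a second channel. In the window $v$ is then constant and $|h|^2\propto(E+B_2)/(E+B)$, so $W\propto W_0$. The residue is $Z=(1-q'^2)/(1-q'q_2')$, which tends to $Z_+$ as $\Lambda'\to\Lambda$.

Large values of $Z$ also occur with a single channel. Let $w_0=-\frac1\pi\mathrm{Im}\,D_0^{-1}$ be the EFT spectral density. Delete its part above $\Lambda$ and renormalize:
$$G=\frac{D_0^{-1}+T}{N},\qquad T(z)=\int_\Lambda^\infty\frac{w_0(t)\,dt}{t-z},\qquad N=Z_0+\int_0^\Lambda w_0\,dE .$$
The line shape in the window is unchanged, and $v\propto|1+TD_0|^{-2}$. This vertex decreases, because $T$, $\mathrm{Re}\,D_0$ and $|D_0|$ are all positive and increasing there. With $K=\sqrt{2\mu\Lambda}$, the residue is
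$$Z_1=Z_0\left[Z_0+\frac2\pi\,\frac{\beta\arctan(K/\beta)-\gamma\arctan(K/\gamma)}{\beta+\gamma}\right]^{-1}. \tag{15}$$
The best single-channel bound therefore lies between $Z_1$ and $Z_+$. Both tend to $Z_0$ for a wide window.

We now examine when $v$ is non-increasing. Without direct meson interactions, this holds for the usual Gaussian, monopole, dipole and sharp-cutoff form factors. It also holds in the zero-range EFT with a contact interaction of either sign, where $v\propto1/(1+a^2k^2)$ and $a$ is the background scattering length.

More generally, consider one channel with a spherical vertex $f(r)\ge0$ and a bounded, non-decreasing potential $V(r)\le0$, both vanishing for $r>R$. Let $U=2\mu V$, and let $\varphi''=(U-k^2)\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Then
$$v\propto\frac1J\Big(\int_0^Rrf\varphi\,dr\Big)^2,\qquad J=\varphi'(R)^2+k^2\varphi(R)^2=1-\int\varphi^2\,dU . \tag{16}$$
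The last equality follows by integrating $(\varphi'^2+k^2\varphi^2)'=U(\varphi^2)'$, and $dU\ge0$ includes any step at $R$.

Let $E_D$ be the lowest level of $V$ with a hard wall at $R$. For $E<E_D$ no solution has two zeros in $[0,R]$. Hence $\varphi>0$, and the solution $\varphi(r,r')$ that vanishes at $r'$ with unit slope is positive for $r>r'$. It follows that
$$\frac{\partial\varphi(r)}{\partial k^2}=-\int_0^r\varphi(r,r')\,\varphi(r')\,dr'<0 .$$
In Eq. (16) the overlap thus falls and $J$ does not, so Eq. (5) holds for all $\Lambda<E_D$. For $V=0$ and $R=1$ fm, $E_D=\pi^2/(2\mu R^2)=72$ MeV, using $\mu=2651$ MeV. We have not proved monotonicity for vertices with nodes or for tensor pion exchange. In those cases Eq. (10) still bounds $Z$ once theory supplies a lower bound on the single number $\int\ln v\,d\nu$.

We turn to lower bounds, which need an additional assumption. Suppose first that nothing binds without the compact state, that is, $QHQ\ge0$. By Eq. (2), $D$ is then finite and increasing for $E<0$. So $X_b$ is the only pole below threshold, and $G>0$ on $(-B,0)$. Letting $E\to0^-$ in Eq. (1) gives
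$$\frac Z{1-Z}\ge B\Big\langle\frac1E\Big\rangle, \tag{17}$$
where the average is over all continuum events. For one channel with $W\propto W_0$ at all energies, $B\langle1/E\rangle=\gamma/\beta$, and Eq. (17) reads $Z\ge Z_0/2$.

Every value between $Z_0/2$ and $Z_0$ occurs. Change the pole weight at fixed continuum shape, as is done in inverse scattering theory [19]:
$$G=\frac c{D_0}+\frac{1-c}{E+B}=\frac{\kappa-ik}{(E+B)(\beta-ik)},\qquad c=\frac{\beta-\kappa}{\beta-\gamma},\quad-\gamma<\kappa<\beta .$$
Each member of this family has the form of Eq. (1) and the line shape $W_0$, with
$$Z=\frac{\gamma+\kappa}{\gamma+\beta},\qquad v\propto\frac{k^2+\gamma^2}{k^2+\kappa^2}. \tag{18}$$
The vertex is non-increasing exactly when $\kappa\le\gamma$, and $D$ has a pole below threshold exactly when $\kappa<0$. This settles what a perfect single-channel EFT line shape implies. Without assumptions, $Z$ can be anywhere in $(0,1)$. For non-increasing $v$ the allowed set is exactly $(0,Z_0]$. If also $QHQ\ge0$, it is exactly $[Z_0/2,Z_0]$.

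Two points near threshold suffice for a lower bound if the range is known. Take the vertex $f\ge0$ above with $V=0$. The free Green function in coordinate space gives
$$h=1+\int_0^{2R}\frac{d\tau(s)}s\,\frac{e^{iks}-e^{-\gamma s}}{k^2+\gamma^2},$$
where $d\tau\ge0$ is proportional to the distribution of $s=|\mathbf r-\mathbf r'|$ with weight $f(r)f(r')$. Using $(e^{iks}-e^{-\gamma s})/(\gamma+ik)=\int_0^se^{iku-\gamma(s-u)}du$, we can write
$$h=1+\lambda\,\frac\gamma{\gamma-ik}\,\langle e^{iku}\rangle,$$
with $\lambda\ge0$ and a probability distribution of $u$ on $[0,2R]$. At $k=i\gamma$ this implies $1/Z\le1+\lambda/2$.

For real $k$, put $\alpha=\arctan(k/\gamma)$, so that $\gamma/(\gamma-ik)=e^{i\alpha}\cos\alpha$. If $kR\le\pi/2$, then $\cos(\alpha+ku)\le\cos\alpha$, and hence $|h|^2\le\sin^2\alpha+(1+\lambda)^2\cos^2\alpha$. We also have $h(0)=1+\lambda$ and $v(E)/v(0)\ge[\sin(kR)/kR]^2$. Combining these with $L\propto v/|h|^2$ gives
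$$\Big(\frac Z{2-Z}\Big)^2\ge\frac{E+B}E\Big(\frac{\sin kR}{kR}\Big)^2\frac{L(0)}{L(E)}-\frac BE . \tag{19}$$
This is an equality in the zero-range limit. If $Z_0$ is fitted to the threshold slope of $L$, the right side tends to $[Z_0/(2-Z_0)]^2-\gamma^2R^2/3$ as $E\to0$.

Finally we restore the width. In the convention of Ref. [6], $D$ in Eq. (3) is replaced by $D_\Gamma=D+i\Gamma/(2Z)$, where $B$ and $Z$ refer to $\Gamma=0$. Choose $z_0=-B+iy$ with any $y>0$, and let
$$n(t)=\mathrm{Re}\,\frac{z_0\sqrt{1-\Lambda/z_0}}{z_0-t}-1 .$$
Since $\int d\omega/(z_0-E)=1/(z_0\sqrt{1-\Lambda/z_0})$, partial fractions give
$$\int n\,d\omega=0,\qquad\mathrm P\!\!\int\frac{n(E)\,d\omega}{t-E}=\mathrm{Re}\frac1{t-z_0}+n(t)\,m(t).$$
The function $|t-z_0|^2n(t)$ is a concave quadratic, and $n(0)>0$ because $\mathrm{Re}(1-\Lambda/z_0)>1$. It therefore has one root $t_0<0$. Its other root lies in the window, since $\int n\,d\omega=0$. Consequently $\mathrm{sgn}(t-t_0)\,n\,m\le0$ everywhere, and $\int n\ln v\,d\omega\ge0$ for non-increasing $v$.

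The second relation of Eq. (6) holds for $h_\Gamma=D_\Gamma/(z-t_0)$, with $-B$ replaced by $t_0$, since it needs only the limit $Y\to\infty$. Thus $\int n\ln|h_\Gamma|\,d\omega\le\ln|h_\Gamma(z_0)|$. Eq. (1) gives $|G(z_0)|\ge Z/y$, and so $|D_\Gamma(z_0)|\le(y+\Gamma/2)/Z$. We conclude that
$$Z\le\frac{y+\Gamma/2}{|z_0-t_0|}\,\exp\Big[\frac12\int_0^\Lambda\ln\frac{(E-t_0)^2W(E)}{\sqrt E}\;n(E)\,d\omega\Big]. \tag{20}$$
For $\Gamma=0$ and $y\to0$ this reduces to Eq. (5). One may also replace $W/\sqrt E$ by the line shape of a hidden-bottom decay of $|\mathcal B\rangle$ with constant partial width. That line shape is proportional to $|D_\Gamma|^{-2}$, so no assumption on the $B^\ast\bar B$ vertex is then needed.

As an illustration, suppose that $\Gamma=0$ and that the data follow the EFT curve with $Z_0=0.2$ up to $\Lambda=45$ MeV, close to the $B^\ast\bar B^\ast$ threshold. Eqs. (13) and (15) give the values below. The binding energies 0.18, 25 and 89 MeV correspond to the cases considered in Ref. [6].

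| $B$ (MeV) | 0.18 | 2 | 25 | 89 |
|---|---|---|---|---|
| Upper bound $Z_+$ | 0.32 | 0.59 | 0.94 | 0.99 |
| Attained with one channel, $Z_1$ | 0.28 | 0.51 | 0.89 | 0.97 |

The table has two consequences.

- For a shallow $X_b$ the line shape is a quantitative test. At $B=0.18$ MeV it implies $Z\le0.32$ for every non-increasing vertex. Under the assumptions of Eq. (19) with $R=1$ fm, the same threshold slope implies $Z\ge0.12$.
- For a deeply bound $X_b$ a small fitted $Z_0$ is not evidence for a molecule. At $B=89$ MeV the curve with $Z_0=0.2$ is reproduced exactly, throughout the window, by a state that is 97% compact and has a decreasing form factor. A wider window or more information on the vertex is then necessary.

In summary, we have replaced the zero-range relation between the $B^\ast\bar B$ line shape and $Z$ by the exact sum rule (10) and the bound (5). They hold at any binding energy and need neither a phase nor a normalization. The bound is optimal for every EFT line shape in every window, and it reduces to the EFT value for a wide window. Our results retain the assumption that production proceeds through one compact state. If several bottomonium states mix into $X_b$, then $Z$ is the probability of the combination that is produced, and $1-Z$ includes the others as well as the molecular component.

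**References**

[1] S. K. Choi et al. (Belle), Phys. Rev. Lett. **91**, 262001 (2003).

[2] M. Karliner and J. L. Rosner, Phys. Rev. D **91**, 014014 (2015).

[3] A. M. Sirunyan et al. (CMS), Phys. Rev. Lett. **121**, 092002 (2018).

[4] Y. Zhang, F.-K. Guo, C. Hanhart, A. Nefediev and P. Pütz, arXiv:2610.19066.

[5] N. Brambilla, R. Bruschini, A. Mohapatra, F.-Z. Peng and T. Scirpa, arXiv:2608.04105.

[6] Y. Ma and G.-Y. Chen, "Structure of $X_b$ from line shape analysis," arXiv preprint (December 2015).

[7] G.-Y. Chen, W.-S. Huo and Q. Zhao, Chin. Phys. C **39**, 093101 (2015).

[8] S. Weinberg, Phys. Rev. **137**, B672 (1965).

[9] V. Baru et al., Eur. Phys. J. A **44**, 93 (2010); P. Artoisenet, E. Braaten and D. Kang, Phys. Rev. D **82**, 014013 (2010); X.-W. Kang and J. A. Oller, Eur. Phys. J. C **77**, 399 (2017).

[10] A. Carducci, G. Cianti, P. D'Annibali, D. Germani and A. D. Polosa, arXiv:2605.12274.

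[11] J. Song, L. R. Dai and E. Oset, arXiv:2201.04414; M. Albaladejo and J. Nieves, arXiv:2203.04864; T. Kinugawa and T. Hyodo, arXiv:2205.08470.

[12] Y. Li, F.-K. Guo, J.-Y. Pang and J.-J. Wu, Phys. Rev. D **105**, L071502 (2022), arXiv:2110.02766.

[13] L. N. Bogdanova, G. M. Hale and V. E. Markushin, Phys. Rev. C **44**, 1289 (1991); V. Baru et al., Phys. Lett. B **586**, 53 (2004).

[14] G. Fäldt and C. Wilkin, arXiv:quant-ph/9610032.

[15] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003); B. Simon and A. Zlatoš, arXiv:math-ph/0206023; B. Simon, J. Funct. Anal. **214**, 396 (2004).

[16] H. Feshbach, Ann. Phys. **19**, 287 (1962).

[17] N. Aronszajn and W. F. Donoghue, J. Anal. Math. **5**, 321 (1956).

[18] E. C. Titchmarsh, *Introduction to the Theory of Fourier Integrals* (Oxford, 1948), Chap. V.

[19] P. B. Abraham and H. E. Moses, Phys. Rev. A **22**, 1333 (1980).
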